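\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\em Proof}.\quad}
\newcommand{\proofend}{\hfill$\Box$\par\medskip}
\newcommand{\N}{{\mathbb N}}
\newcommand{\UM}{{\cal UM}}
\newcommand{\BP}{{\cal BP}}
\newcommand{\GP}{{\cal GP}}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\title{From UR-matchings to B-parking functions by burning times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is uniquely restricted when no other matching covers the
same vertices. Dong found a bijection from the uniquely restricted
matchings of a bipartite graph to its B-parking functions, and showed
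that the values of the resulting function count the unmatched vertices
which are not externally B-active. We give a short, self-contained
proof of this theorem, with no induction on the graph. A vertex of
weight $w$ in one partite set is regarded as a fuse of length $2^w$.
The matching and the parking function then describe the same fire: the
first names the fuse which ignites each vertex of the other partite
set, and the second counts the fuses which reach that vertex earlier.
The statement on external activity is read from the binary expansions
of the burning times.
\end{abstract}

\noindent{\bf MSC}: 05A19, 05C05 and 05C70

\noindent{\bf Keywords}: parking function, uniquely restricted
matching, external activity, bijection

\section{Introduction}

Parking functions go back to the work of Konheim and Weiss \cite{kon}
on hashing. There are $(n+1)^{n-1}$ of them of length $n$, as many as
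there are spanning trees of $K_{n+1}$. Postnikov and Shapiro \cite{pos}
defined G-parking functions, which are related in the same way to the
spanning trees of any connected multigraph, and Dong \cite{dong}
carried the correspondence further, to the uniquely restricted matchings
of any bipartite graph. The purpose of this paper is to simplify the
proof of Dong's theorem.

Write $\N=\{1,2,\cdots\}$ and $\N_0=\N\cup\{0\}$. The following
notation is fixed throughout.
\begin{enumerate}
\item $H$ is a finite simple bipartite graph with partite sets $X$ and
$Y$, $n=|X|$, and $N(v)$ is the neighborhood of a vertex $v$. The
members of $Y$ have distinct weights $w(y)\in\N_0$, to which the words
``lighter'' and ``heavier'' refer.
\item $G=(V,E)$ is a finite connected loopless multigraph with a root
$x_0$, and $H_{G,x_0}$ is the incidence graph between $X=V-\{x_0\}$
and $Y=E$.
\end{enumerate}

Let $V(M)$ be the set of vertices covered by a matching $M$. Following
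Golumbic, Hirst and Lewenstein \cite{gol}, call $M$ {\it uniquely
restricted}, or a {\it UR-matching}, if no matching $M'\ne M$ has
$V(M')=V(M)$. The UR-matchings of $H$ form a set $\UM(H)$, and those
which cover $X$ form the subset $\UM_X(H)$.

For $x\in S\subseteq X$, put
$$
L(x,S)=\{y\in Y: N(y)\cap S=\{x\}\}.
$$
A {\it B-parking function} is a mapping $f:X\rightarrow\{-1\}\cup\N_0$
such that every non-empty set $S\subseteq X$ on which $f\ge0$ contains
a vertex $x$ with $|L(x,S)|>f(x)$. These mappings form a set $\BP(H)$,
and the non-negative ones form the subset $\BP_X(H)$. In $H_{G,x_0}$,
the set $L(x,S)$ consists of the edges of $G$ from $x$ to $V-S$, so
$\BP_X(H_{G,x_0})$ is by definition the set $\GP(G,x_0)$ of G-parking
functions.

The main result of \cite{dong} (Theorems 4.1 and 5.2 there, with their
corollaries) gives a bijection $\psi_H:\UM_X(H)\rightarrow\BP_X(H)$,
and hence one from $\UM(H)$ to $\BP(H)$, such that $\psi_H(M)$ counts,
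vertex by vertex, the members of $Y-V(M)$ which are not ``externally
B-active''. This notion, recalled in Subsection~\ref{sub-active},
extends the external activity of Tutte \cite{tut}; that fact is
Theorem 5.1 of \cite{dong}.

Dong defines $\psi_H$ by a procedure, Algorithm A, which removes leaves
one at a time. Separate inductions on the graph show that the procedure
succeeds, that its output is a B-parking function, that $\psi_H$ is
injective and that $\psi_H$ is surjective. The two theorems on activity
then need arguments of their own. For multigraphs, an
activity-preserving bijection had been obtained by Cori and Le Borgne
\cite{cori} from the burning algorithm of Dhar \cite{dhar}; see also
\cite{bak,ben,che}. More recently, Corry, Dochtermann, McClain,
Perkinson and Yi \cite{corry} used the same kind of leaf removal,
arranged as a deletion/contraction tree, for matroids with a cycle
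system; see also \cite{oh}. We know of no proof for arbitrary bipartite
graphs other than Dong's.

We replace the removal of leaves by a system of equations. Think of
$y\in Y$ as a fuse which starts to burn towards a neighbor $x$ once all
its other neighbors are on fire, and which needs time $2^{w(y)}$ to get
there. One may prescribe the fire by {\it naming} the fuse which
ignites each $x$, or by {\it counting} the fuses which $x$ withstands
before it ignites. The fire reaches all of $X$ under the first rule
exactly for UR-matchings, and under the second exactly for B-parking
functions. No fuse arrives at $x$ together with the one which ignites
it, so either rule determines the other.

Several ingredients are borrowed. The fire is a timed form of Dhar's.
The equations are of the type used for shortest paths by Bellman
\cite{bel} and Knuth \cite{knu}, and encoding a lexicographic order by
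powers of two is a standard device. Chebikin and Pylyavskyy \cite{che}
already order the vertices of a tree by comparing their paths to the
root, through sums of labels or through largest labels; the latter
comparison also appears in \cite{ben} and \cite[Proposition 5.1]{dong}.
Recording a choice by the number of better alternatives in each
coordinate is analogous to the refined index of G\"artner, Morris and
R\"ust \cite{gar}. What we add is the description of both sides of
Dong's bijection by the same burning times, and the proof which results
from it. No result of the cited papers is assumed.

In Section~\ref{sec-sch}, we define schedules, which are the possible
lists of burning times, and show that they correspond to the members of
$\UM_X(H)$.

In Section~\ref{sec-bij}, we show that they also correspond to the
members of $\BP_X(H)$. This gives the bijection
(Theorem~\ref{th-bij}).

In Section~\ref{sec-int}, one lemma on binary expansions yields the
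interpretation by external B-activity (Theorem~\ref{th-act}). The same
lemma shows that our bijection is exactly Dong's, and that B-activity
in $H_{G,x_0}$ is Tutte's activity.

\section{Schedules and UR-matchings}\label{sec-sch}

This section introduces the objects through which the bijection passes
and relates them to matchings.

\subsection{Schedules}

For a mapping $t:X\rightarrow\N\cup\{\infty\}$ and an edge $xy$ of $H$,
where $x\in X$, define the {\it arrival time}
$$
a_t(x,y)=2^{w(y)}+\max\{t(x'):x'\in N(y)-\{x\}\},
$$
with $\max\emptyset=0$. Suppose that $t$ is {\it finite}, i.e., it does
not take the value $\infty$. Call $xy$ {\it tight} if $a_t(x,y)=t(x)$,
and {\it early} if $a_t(x,y)<t(x)$. As $2^{w(y)}>0$,
\begin{equation}\label{last}
\mbox{if $xy$ is tight or early, then $t(x')<t(x)$ for all
$x'\in N(y)-\{x\}$.}
\end{equation}
A {\it schedule} is a finite $t$ for which every $x\in X$ lies on a
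tight edge. For a schedule $t$, let $M_t$ be the set of tight edges,
and let $f_t(x)$ be the number of early edges at $x$.

Given a schedule $t$, number $X$ as $x_1,\cdots,x_n$ so that the values
$t_i=t(x_i)$ are non-decreasing, put $t_0=0$, and choose a tight edge
$x_iy_i$ for each $i$. For $y\in Y$, let $n_1(y)$ and $n_2(y)$ be the
largest and the second largest index of a neighbor of $y$, a missing
index being read as $0$. By (\ref{last}), the only edge at $y$ which
can be tight or early is $x_{n_1(y)}y$, and
\begin{equation}\label{arr}
a_t(x_{n_1(y)},y)=t_{n_2(y)}+2^{w(y)}
\qquad\mbox{whenever }N(y)\ne\emptyset.
\end{equation}
In particular $n_1(y_i)=i$, so the $y_i$ are distinct, and
$t_i=t_{n_2(y_i)}+2^{w(y_i)}$ with $n_2(y_i)<i$. Thus the sets defined
by $R_0=\emptyset$ and $R_i=\{y_i\}\cup R_{n_2(y_i)}$ satisfy
\begin{equation}\label{bin}
t_i=\sum_{y\in R_i}2^{w(y)}
\quad\mbox{and}\quad
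y_i\in R_i\subseteq\{y_1,\cdots,y_i\}
\qquad(1\le i\le n).
\end{equation}
Since $w$ is injective, this sum is the binary expansion of $t_i$. The
sets $R_i$ are distinct, so $t_0<t_1<\cdots<t_n$.

\begin{lem}\label{le-tie}
For every schedule $t$, the set $M_t$ is a matching which covers $X$,
namely $\{x_1y_1,\cdots,x_ny_n\}$.
\end{lem}

\proof
Let $x_iy$ be tight. Then $i=n_1(y)$ and $t_i-t_{n_2(y)}=2^{w(y)}$, so
one of $t_i$ and $t_{n_2(y)}$ has the binary digit $1$ in position
$w(y)$. By (\ref{bin}), $y=y_j$ for some $j$, and $j=n_1(y)=i$.
\proofend

\subsection{The schedule of a UR-matching}

\begin{pro}\label{pr-um}
The mapping $t\mapsto M_t$ is a bijection from the set of schedules to
$\UM_X(H)$.
\end{pro}

\proof
Let $M=\{x\mu(x):x\in X\}$ be any matching which covers $X$. Form a
digraph $\Gamma_M$ on $X$ with an arc $x\rightarrow x'$ whenever
$x'\in N(\mu(x))-\{x\}$. The matchings with vertex set $V(M)$ are the
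sets $\{\sigma(x)\mu(x):x\in X\}$, where $\sigma$ is a permutation of
$X$ which fixes each vertex or moves it along an arc. So $M$ is a
UR-matching if and only if $\Gamma_M$ is acyclic. (This is the
alternating cycle criterion of \cite{gol}.)

By Lemma~\ref{le-tie}, the schedules with $M_t=M$ are the finite
solutions of
\begin{equation}\label{name}
t(x)=2^{w(\mu(x))}+\max\{t(x'):x\rightarrow x'\}\qquad(x\in X).
\end{equation}
A finite solution decreases strictly along arcs, so there is none if
$\Gamma_M$ has a directed cycle. If $\Gamma_M$ is acyclic there is
exactly one, obtained by evaluating (\ref{name}) from the sinks
backwards.
\proofend

\section{Bijection $\psi_H$ from $\UM_X(H)$ to $\BP_X(H)$}
\label{sec-bij}

We now show that a schedule can also be recovered from its numbers of
early edges.

\begin{pro}\label{pr-bp}
The mapping $t\mapsto f_t$ is a bijection from the set of schedules to
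$\BP_X(H)$.
\end{pro}

\proof
Fix any $f:X\rightarrow\N_0$. For $t:X\rightarrow\N\cup\{\infty\}$, put
$A_t(x,k)=\{y\in N(x):a_t(x,y)\le k\}$, and consider the system
\begin{equation}\label{count}
t(x)=\min\{k\in\N:|A_t(x,k)|>f(x)\}\qquad(x\in X),
\end{equation}
where $\min\emptyset=\infty$. For finite $t$, it says that at most
$f(x)$ edges at $x$ are early, while more than $f(x)$ are early or
tight. This forces a tight edge at every $x$, and a schedule has just
one at every $x$ by Lemma~\ref{le-tie}. Hence the finite solutions of
(\ref{count}) are exactly the schedules with $f_t=f$, and the following
two claims complete the proof.

\medskip
\noindent{\bf Claim 1}: The system (\ref{count}) has exactly one
solution $t:X\rightarrow\N\cup\{\infty\}$.

Since $2^{w(y)}\ge1$, the set $A_t(x,k)$ depends only on the sets
$t^{-1}(1),\cdots,t^{-1}(k-1)$. The system says precisely that, for
each $k\in\N$, the set $t^{-1}(k)$ consists of the vertices $x$ outside
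these sets with $|A_t(x,k)|>f(x)$. It is therefore a recursive
definition of $t^{-1}(1),t^{-1}(2),\cdots$, and the vertices left over
receive the value $\infty$.

\medskip
\noindent{\bf Claim 2}: This solution is finite if and only if
$f\in\BP_X(H)$.

Suppose that $t$ is finite. In a non-empty set $S\subseteq X$, choose
$x$ with $t(x)$ least. By (\ref{last}), $A_t(x,t(x))\subseteq L(x,S)$,
so $|L(x,S)|>f(x)$. Thus $f\in\BP_X(H)$.

Suppose instead that $S=t^{-1}(\infty)$ is non-empty, and let $x\in S$.
Every $y\in L(x,S)$ has $a_t(x,y)<\infty$, so $L(x,S)\subseteq A_t(x,k)$
for some $k\in\N$. As $t(x)=\infty$, this gives $|L(x,S)|\le f(x)$.
Since $x\in S$ was arbitrary, $f\notin\BP_X(H)$.
\proofend

Define $\psi_H(M_t)=f_t$. Explicitly, for $M\in\UM_X(H)$ and the
solution $t$ of (\ref{name}),
$$
\psi_H(M)(x)=|\{y\in N(x):a_t(x,y)<t(x)\}|.
$$
Propositions~\ref{pr-um} and~\ref{pr-bp} give the first part of Dong's
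theorem.

\begin{theo}[Dong \cite{dong}]\label{th-bij}
$\psi_H$ maps $\UM_X(H)$ bijectively onto $\BP_X(H)$.
\end{theo}

\begin{cor}\label{co-all}
There is a bijection from $\UM(H)$ to $\BP(H)$ which extends $\psi_H$
and sends each $M$ to a function whose value is $-1$ exactly on
$X-V(M)$.
\end{cor}

\proof
For $S\subseteq X$, let $H_S$ be the subgraph induced by $S\cup Y$. The
UR-matchings of $H$ with $V(M)\cap X=S$ are the members of
$\UM_S(H_S)$. The B-parking functions of $H$ which equal $-1$ exactly
on $X-S$ are the members of $\BP_S(H_S)$, extended by $-1$. Apply
Theorem~\ref{th-bij} to each $H_S$.
\proofend

For example, let $X=\{u,v,z\}$ and $Y=\{c_0,\cdots,c_4\}$, where
$w(c_i)=i$ and the neighborhoods of $c_0,\cdots,c_4$ are
$$
\{u,v,z\},\quad\{u\},\quad\{u,v\},\quad\{z\},\quad\{v,z\}.
$$
The schedule of $M=\{uc_1,vc_2,zc_3\}$ takes the values $2,6,8$ at
$u,v,z$. The only early edge is $zc_0$, with arrival time $7$, so
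$\psi_H(M)=(0,0,1)$. Conversely, if $f=(0,0,1)$, then by (\ref{count})
$c_1$ ignites $u$ at time $2$, $c_2$ ignites $v$ at time $6$, and $z$
withstands $c_0$ at time $7$ and is ignited by $c_3$ at time $8$.

\section{Interpreting the B-parking function $\psi_H(M)$}\label{sec-int}

In this section, $M\in\UM_X(H)$ is fixed, $t$ is its schedule, and
$x_i,y_i,t_i,R_i,n_1,n_2$ are as in Section~\ref{sec-sch}. We first
prove that four conditions on $y$ are equivalent. They will express, in
turn, that $y$ lies on no early edge, that it is active in Tutte's
sense, that Algorithm A does not discard it, and that it is B-active.

\subsection{Comparing binary expansions}

\begin{lem}\label{le-bin}
Let $0\le q<r\le n$ and $y\in Y-\{y_1,\cdots,y_r\}$. Then the four
conditions below are equivalent:
\begin{enumerate}
\item $t_r<t_q+2^{w(y)}$;
\item $y$ is heavier than every member of the symmetric difference
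$R_q\triangle R_r$;
\item $y$ is heavier than every $y_i$ with $q<i\le r$;
\item $y$ is heavier than every $y_i\in R_r$ with $i>q$.
\end{enumerate}
\end{lem}

\proof
Call the binary digits in positions above $w(y)$ {\it high}. By
(\ref{bin}), $y\notin R_q\cup R_r$, and (ii) says that $t_q$ and $t_r$
have the same high digits. Note that if two non-negative integers have
the same high digits, then so does every integer between them.

(i) $\Rightarrow$ (ii). As $y\notin R_q$, adding $2^{w(y)}$ to $t_q$
causes no carry and so changes no high digit. Now use
$t_q<t_r<t_q+2^{w(y)}$.

(ii) $\Rightarrow$ (iii). Since $t_q<t_i\le t_r$, the numbers $t_q$ and
$t_i$ have the same high digits. But $y_i\in R_i-R_q$ and $y_i\ne y$,
so $w(y_i)<w(y)$.

(iii) $\Rightarrow$ (iv). This holds because
$R_r\subseteq\{y_1,\cdots,y_r\}$.

(iv) $\Rightarrow$ (i). By the recursive definition of $R_r$, removing
its members $y_i$ with $i>q$ leaves a set $R_s$ with $s\le q$. So
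$t_r-t_s$ is a sum of distinct powers of two smaller than $2^{w(y)}$,
and $t_r<t_s+2^{w(y)}\le t_q+2^{w(y)}$.
\proofend

\subsection{Externally B-active members}\label{sub-active}

Dong defines activity by means of a greedy numbering of the edges of
$M$ \cite[Proposition 3.1(i)]{dong}. His rule is the one in the next
statement, so his numbering is the same as ours.

\begin{pro}\label{pr-order}
For $1\le i\le n$, the lightest member of $V(M)\cap Y$ with exactly one
neighbor in $X-\{x_1,\cdots,x_{i-1}\}$ is $y_i$, and that neighbor is
$x_i$.
\end{pro}

\proof
The candidates are the $y_j$ with $n_2(y_j)<i\le j$. They include
$y_i$, with neighbor $x_i$. For a candidate with $j>i$ we have
$t_i<t_j=t_{n_2(y_j)}+2^{w(y_j)}$. Lemma~\ref{le-bin}, with
$q=n_2(y_j)$, $r=i$ and $y=y_j$, shows that $y_j$ is heavier than
$y_i$.
\proofend

For $y\in Y-V(M)$, form the alternating path
$$
y\,x_{j_1}y_{j_1}\,x_{j_2}y_{j_2}\cdots,
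\qquad j_1=n_1(y),\quad j_{k+1}=n_2(y_{j_k}),
$$
continued for as long as the indices exceed $n_2(y)$. Following
\cite{dong}, call $y$ {\it externally B-active} with respect to $M$ if
it is heavier than every $y_{j_k}$ on this path. (If $y$ is isolated,
the path is trivial and $y$ is active.) Here is the second part of
Dong's theorem.

\begin{theo}[Dong \cite{dong}]\label{th-act}
An edge $x_iy$ is early if and only if $y\notin V(M)$, $n_1(y)=i$ and
$y$ is not externally B-active. Hence, for $f=\psi_H(M)$, the value
$f(x_i)$ is the number of such $y$, and
$$
\sum_{x\in X}f(x)=|\{y\in Y-V(M): y\mbox{ is not externally B-active}\}|.
$$
\end{theo}

\proof
Isolated members of $Y$ contribute to neither side. For any other $y$,
put $r=n_1(y)$ and $q=n_2(y)$. Only the edge $x_ry$ at $y$ can be
early. If $y\in V(M)$, this edge is tight. If $y\notin V(M)$, it is not
tight, so by (\ref{arr}) it is early exactly when condition (i) of
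Lemma~\ref{le-bin} fails. The vertices $y_{j_k}$ on the path of $y$ are
the $y_j\in R_r$ with $j>q$, so the equivalent condition (iv) says that
$y$ is externally B-active.
\proofend

\subsection{Agreement with Algorithm A}

Theorems~\ref{th-bij} and~\ref{th-act} did not need Dong's algorithm.
We now check that they concern the mapping which it defines.

With input $(H,V(M)\cap Y)$, Algorithm A starts from empty sets $D(x)$
and repeats the following step until $X$ is exhausted. Take the
lightest $y\in Y$ which is a leaf of the current graph, and let $x$ be
its neighbor. If $y\notin V(M)$, {\it discard} $y$, i.e., delete it and
add it to $D(x)$. If $y\in V(M)$, delete both $x$ and $y$. The function
assigned to $M$ in \cite{dong} is $x\mapsto|D(x)|$.

\begin{pro}\label{pr-alg}
Algorithm A deletes the pairs $x_1y_1,\cdots,x_ny_n$ in this order and
ends with $D(x)=\{y\in N(x):xy\mbox{ is early}\}$. Thus it computes
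$\psi_H(M)$.
\end{pro}

\proof
Suppose that the pairs deleted so far are
$x_1y_1,\cdots,x_{i-1}y_{i-1}$. A surviving $y$ is a leaf exactly when
$n_2(y)<i\le n_1(y)$, and its neighbor is then $x_{n_1(y)}$. By
Proposition~\ref{pr-order}, the algorithm discards the surviving leaves
lighter than $y_i$, all of which are unmatched, and then deletes
$x_iy_i$.

So a non-isolated $y\in Y-V(M)$ is discarded at some stage, necessarily
into $D(x_{n_1(y)})$, exactly when condition (iii) of
Lemma~\ref{le-bin} fails for $q=n_2(y)$ and $r=n_1(y)$. Equivalently,
(i) fails, i.e., $x_ry$ is early.
\proofend

\subsection{The graph $H_{G,x_0}$}

For a spanning tree $T$ of $G$, let $M_T$ match each $x\ne x_0$ with
the first edge of the path in $T$ from $x$ to $x_0$. An edge outside
$T$ is {\it externally active} in the sense of Tutte \cite{tut} if it
is the heaviest edge of the cycle which it forms with $T$. Let $ea(T)$
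be the number of these edges.

\begin{cor}[Dong \cite{dong}]\label{co-graph}
The mapping $T\mapsto f=\psi_{H_{G,x_0}}(M_T)$ is a bijection from the
spanning trees of $G$ to $\GP(G,x_0)$. An edge outside $T$ is
externally active if and only if it is externally B-active with respect
to $M_T$, and
$$
\sum_{x\ne x_0}f(x)=|E|-|V|+1-ea(T).
$$
\end{cor}

\proof
Let $M=\{x\mu(x):x\in X\}$ be a matching of $H_{G,x_0}$. The digraph
$\Gamma_M$ is acyclic exactly when following the edges $\mu(x)$ leads
from every vertex to $x_0$, i.e., when $M=M_T$ for a (unique) spanning
tree $T$. So Theorem~\ref{th-bij} gives the bijection.

For $M=M_T$, the set $R_i$ consists of the edges of the path in $T$
from $x_i$ to $x_0$. An edge $y$ outside $T$ with ends $x_q$ and $x_r$,
where $0\le q<r$, has $n_2(y)=q$ and $n_1(y)=r$, and the other edges of
its cycle form $R_q\triangle R_r$. The two kinds of activity are
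therefore conditions (ii) and (iv) of Lemma~\ref{le-bin}. The formula
now follows from Theorem~\ref{th-act}.
\proofend

\end{document}
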